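\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Weyl modules and Steinberg's theorem for hyper Yangians]{Local Weyl modules and Steinberg's tensor product theorem for hyper Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

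\begin{abstract}
We prove that the local Weyl modules for the divided power form of a Yangian have the same characters in positive characteristic as in characteristic zero. We then prove a Steinberg tensor product theorem: every finite-dimensional simple module is the tensor product of a module which remains simple over the small Yangian and of Frobenius twists of evaluation modules for the current algebra. The underlying simple Lie algebra is arbitrary. The characteristic is any odd prime, other than $3$ in type $G_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Two facts lie at the base of the representation theory of a simply connected simple algebraic group $G$ in characteristic $p$. The first is that the characters of the Weyl modules do not depend on $p$. The second consists of the theorems of Curtis and Steinberg \cite{Cu,St}. A simple module with restricted highest weight remains simple over the Lie algebra, and every simple module is the tensor product of such a module and a Frobenius twist.

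Both facts have counterparts for the loop algebra of a simple Lie algebra $\g$ and for its quantization. Chari and Pressley \cite{CP2} introduced local Weyl modules and conjectured a formula for their dimensions, which was proved in increasing generality in \cite{CL,FL,Na}. The local Weyl modules for Yangians over $\C$ were studied in \cite{GT}. Jakeli\'c and Moura \cite{JM} defined local Weyl modules in characteristic $p$ using Garland's divided power form \cite{Ga}, and Bianchi, Macedo, and Moura \cite{BMM} showed that their characters do not depend on $p$. A tensor product theorem for quantum affine algebras at roots of unity was proved in \cite{CP1}, extending that of Lusztig \cite{Lu} for quantum groups of finite type.

The corresponding theory for Yangians in characteristic $p$ is recent. For $\g$ of classical type, Chang, H.~Hu, and Y.~Hu \cite{CHH1,CHH2} studied the $\Z[1/2]$-form generated by the divided powers of the Drinfeld generators. Its reduction modulo $p$ is the \emph{hyper Yangian}, and the subalgebra generated by the undivided generators is the \emph{small Yangian}. They obtained PBW bases and classified the finite-dimensional simple modules for the small Yangian. In \cite{CHH3}, for classical types and $p>3$, they constructed a Frobenius homomorphism from the hyper Yangian onto the hyperalgebra of the current algebra $\g[t]$. This raises the problem of whether the two facts above hold for hyper Yangians. To our knowledge, it has remained open.

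We show that both facts hold, for every simple $\g$, when $p$ is odd and $p\ne3$ in type $G_2$. The local Weyl modules are in fact free over an arbitrary base ring in which the excluded primes are invertible. The tensor product theorem reduces the description of all finite-dimensional simple modules to that of the restricted ones and of the simple $G$-modules. In the course of the proof we extend the Frobenius homomorphism to the exceptional types and to $p=3$. The tensor product is taken with respect to the Drinfeld coproduct. This coproduct is a Laurent series in a spectral parameter, but we show that it becomes a polynomial when the Frobenius homomorphism is applied to its second factor. We do not treat the excluded characteristics, and we do not compute the characters of the restricted simple modules.

The upper bound for the size of a Weyl module rests on the results of \cite{BMM}. The lower bound comes from characteristic zero, as in \cite{JM,BMM}. From \cite{CHH2} we use only two statements about $\mathfrak{sl}_2$. As in \cite{CHH3}, the Frobenius homomorphism is assembled from its rank one pieces, although our proof uses modules instead of identities in the algebra. The substitution of cosets of $\F_p$ into symmetric polynomials, by which we describe it, also appears in the work of Yang and Zhao on shuffle algebras \cite{YZ}. The main new step is the analogue of Curtis' theorem. It comes from the observation that two ideals of symmetric polynomials have no common zero when the Drinfeld polynomials are restricted. One of the ideals describes the undivided generators, and the other annihilates the generator of the Weyl module.

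Section \ref{s:main} fixes the notation, lists the results quoted from the literature, and states Theorem \ref{t:main}. Section \ref{s:tech} contains the computations with divided powers, their consequences for the integral form, and a family of modules in rank one. The five parts of Theorem \ref{t:main} are proved in order in Section \ref{s:proof}, which ends with an application to the restrictions of the simple modules.

\section{Statement of the results}\label{s:main}

\subsection{Hyper current algebras}\label{ss:cur}

Let $\g$ be a split simple Lie algebra over $\Q$ with positive roots $\Phi^+$, simple roots $\alpha_i$, and fundamental weights $\omega_i$, $i\in I$. Fix a Chevalley basis $x_\alpha^\pm,h_i$, and let $h_\alpha$ be the coroot of $\alpha$. Set $a_{ij}=\alpha_j(h_i)$, and let $d_i$ be the relatively prime positive integers for which $(d_ia_{ij})$ is symmetric. Set
\[
\A=\Z[1/6]\ \text{ in type }G_2,\qquad \A=\Z[1/2]\ \text{ otherwise}.
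\]
Thus $d_i\in\A^\times$. Throughout, $B$ denotes a commutative $\A$-algebra and $\F$ an algebraically closed field which is an $\A$-algebra. If $M_\A$ is an $\A$-module, then $M_B=B\otimes_\A M_\A$. We write $x^{(n)}=x^n/n!$ and $(1+\epsilon)^h=\sum_b\binom hb\epsilon^b$.

In $U=U(\g[t])$, set $X^\pm_{\alpha,r}=x_\alpha^\pm\otimes t^r$, $X_{i,r}^\pm=X^\pm_{\alpha_i,r}$, $H_{i,r}=h_i\otimes t^r$, $H_i=H_{i,0}$, and
\[
\Lambda_i(\epsilon)=\sum_{m\ge0}\Lambda_{i,m}\epsilon^m=\exp\Big(-\sum_{r>0}\frac{H_{i,r}}r\epsilon^r\Big).
\]
Let $U_\A$ be the $\A$-subalgebra generated by all $(X^\pm_{\alpha,r})^{(n)}$. By Garland's theorem (\cite{Ga}, see \cite[Section 1.3]{BMM}), it has a basis of ordered products of these divided powers, of the $\binom{H_i}b$, and of monomials in the $\Lambda_{i,m}$. A subalgebra containing all $(X_{i,0}^\pm)^{(n)}$ is stable under the automorphisms
\begin{equation}\label{e:tits}
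\exp(\ad X_{i,0}^+)\exp(-\ad X_{i,0}^-)\exp(\ad X_{i,0}^+),
\end{equation}
which lift the simple reflections. Hence $U_\A$ is generated by the $(X^\pm_{i,r})^{(n)}$.

For a dominant weight $\lambda$, the graded local Weyl module $W_B^c(\lambda)$ is the $U_B$-module generated by a vector $v$ subject to
\[
(X_{\alpha,r}^+)^{(n)}v=\Lambda_{i,n}v=0\ \ (n>0),\qquad \tbinom{H_i}bv=\tbinom{\lambda(h_i)}bv,\qquad (X^-_{\alpha,0})^{(n)}v=0\ \ (n>\lambda(h_\alpha)).
\]

\begin{thm}[{\cite[Proposition 3.3.2 and Corollary 1.5.3]{BMM}}]\label{t:bmm}
The $\A$-module $W^c_\A(\lambda)$ is finitely generated, and $\dim W_\F^c(\lambda)=\dim W^c_\C(\lambda)$ for all $\F$.\qed
\end{thm}

Consequently $W_\A^c(\lambda)$ and its weight spaces are free over $\A$. We also recall that $\ch W^c_\C(\lambda)=\prod_i(\ch W_\C^c(\omega_i))^{\lambda(h_i)}$; see \cite{FL,Na}. For $\mathfrak{sl}_2$, the dimension of $W_\C^c(m\omega_1)$ is $2^m$.

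Let $\mathcal P_B$ be the set of tuples $\bP=(P_i)_{i\in I}$ of monic polynomials over $B$, and set $\wt\bP=\sum_i(\deg P_i)\omega_i$. Let $G$ be the simply connected group over $\F$ of the same type as $\g$, and $L_G(\mu)$ its simple module of highest weight $\mu$. For $a\in\F$, the evaluation module $L_G(\mu)_a$ is the $U_\F$-module on which $(X_{\alpha,r}^\pm)^{(n)}$ acts as $a^{rn}(x_\alpha^\pm)^{(n)}$ (cf. \cite{JM}). Given $\bC\in\mathcal P_\F$, define dominant weights $\mu_a$ and a module $V(\bC)$ by
\begin{equation}\label{e:V}
C_i(t)=\prod_{a\in\F}(t-a)^{\mu_a(h_i)},\qquad V(\bC)=\bigotimes_{a\in\F}L_G(\mu_a)_a.
\end{equation}
If $\psi\in\F[t]$ equals $1$ at one of the points with $\mu_a\ne0$ and vanishes at the others, then the divided powers of $x_\alpha^\pm\otimes\psi$ act on that tensor factor alone. Hence $V(\bC)$ is simple. On its highest-weight vector, $\Lambda_i(t^{-1})$ acts by $t^{-\deg C_i}C_i(t)$.

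\subsection{Yangians}\label{ss:Y}

The Yangian $Y$ is the $\Q$-algebra generated by $x_{i,r}^\pm,h_{i,r}$, for $i\in I$ and $r\ge0$, with relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x_{j,s}^\pm]=\pm a_{ij}x_{j,s}^\pm,\label{e:Y1}\\
[h_{i,r+1},x_{j,s}^\pm]-[h_{i,r},x_{j,s+1}^\pm]=\pm\tfrac{d_ia_{ij}}2(h_{i,r}x_{j,s}^\pm+x_{j,s}^\pm h_{i,r}),\label{e:Y2}\\
[x^\pm_{i,r+1},x_{j,s}^\pm]-[x^\pm_{i,r},x_{j,s+1}^\pm]=\pm\tfrac{d_ia_{ij}}2(x^\pm_{i,r}x_{j,s}^\pm+x_{j,s}^\pm x^\pm_{i,r}),\label{e:Y3}\\
\sum_{\sigma\in\mathfrak S_m}\ad x^\pm_{i,r_{\sigma(1)}}\cdots\ad x^\pm_{i,r_{\sigma(m)}}(x_{j,s}^\pm)=0\qquad(i\ne j,\ m=1-a_{ij}).\label{e:Y4}
\end{gather}
It is graded by the root lattice, and it has an anti-involution $\tau$ which fixes $h_{i,r}$ and exchanges $x_{i,r}^+$ with $x^-_{i,r}$. Let $Y^\pm$ and $Y^0$ be the subalgebras generated by the $x_{i,r}^\pm$ and by the $h_{i,r}$. Filter $Y$ by $\deg x^\pm_{i,r}=\deg h_{i,r}=r$.

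By the PBW theorem (\cite{Le}, \cite[Appendix B]{FT}), $\gr Y=U$, the symbols of the generators being $X_{i,r}^\pm$ and $H_{i,r}$. Moreover, $Y^0$ is the polynomial algebra on the $h_{i,r}$, and multiplication $Y^-\otimes Y^0\otimes Y^+\to Y$ is an isomorphism of filtered spaces. We identify the part of degree zero with $U(\g)$, so that $h_i=h_{i,0}$. Set
\[
\xi_i(u)=1+d_i\sum_{r\ge0}h_{i,r}u^{-r-1}.
\]
Following \cite{CHH2}, define $Q_i(u)=1+\sum_{m>0}Q_{i,m}u^{-m}$ by
\begin{equation}\label{e:Q}
(1+d_i/u)^{h_i}\,Q_i(u+d_i)=\xi_i(u)\,Q_i(u).
\end{equation}
Taking logarithms and comparing coefficients shows that this equation has a unique solution, and that $Q_{i,m}$ has degree $m$ and symbol $\Lambda_{i,m}$.

\subsection{Integral forms and hyper Yangians}

Let $Y_\A\subset Y$ be the $\A$-subalgebra generated by all $(x^\pm_{i,r})^{(n)}$. It contains Kostant's form of $U(\g)$. The \emph{hyper Yangian} is $Y_\F$. The \emph{small Yangian} $\mathfrak y_\F\subseteq Y_\F$ is the subalgebra generated by the $x_{i,r}^\pm$. In classical types these are the algebras of \cite{CHH2,CHH3}, up to rescaling the generators by powers of $2$ in type $B$.

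For fixed $i$, let $Y^\pm_{i,\A}$ be generated by the $(x_{i,r}^\pm)^{(n)}$, and let $Y_{i,\A}$ be generated by $Y_{i,\A}^+$ and $Y^-_{i,\A}$. Let $Y^0_{i,\A}$ be generated by the $\binom{h_i}b$ and the $Q_{i,m}$. Let $Y_\A^\pm$ and $Y_\A^0$ be generated by all the $Y^\pm_{i,\A}$ and by all the $Y^0_{i,\A}$, respectively. Looking at symbols, we see that $Y_\A^0$ is the polynomial algebra on the $Q_{i,m}$ over the algebra generated by the $\binom{h_i}b$, and that $\gr Y^0_\A$ is the Cartan part of $U_\A$.

Dividing $x^\pm_{i,r}$ and $h_{i,r}$ by $d_i^r$ identifies $Y_{i,\A}$ with the integral form for $\mathfrak{sl}_2$. The next lemma is therefore a statement about $\mathfrak{sl}_2$.

\begin{lem}[{\cite[Theorems 3.3 and 4.5]{CHH2}; see \cite[Theorem 2.1 and (2.15)]{CHH3}}]\label{l:chh}
Let $i\in I$.
\begin{enumerate}[(a)]
\item $Y_{i,\A}=Y^-_{i,\A}Y^0_{i,\A}Y^+_{i,\A}$.
\item Let $m\ge0$, and let $v$ be a vector in a $Y_{i,\A}$-module such that $(x_{i,r}^+)^{(n)}v=0$ for all $r\ge0$, $n>0$, and $\binom{h_i}bv=\binom mbv$ for all $b$. Then, for $n>m$, the vector $(x_{i,0}^+)^{(n)}(x_{i,1}^-)^{(n)}v$ is the coefficient of $u^{-n}$ in $(-1)^n\prod_{j=1}^{n-m-1}(1-jd_i/u)\cdot Q_i(u)v$.\qed
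\end{enumerate}
\end{lem}

\subsection{Local Weyl modules and simple modules}

Let $\bP\in\mathcal P_B$ and $\lambda=\wt\bP$. The \emph{local Weyl module} $W_B(\bP)$ is the $Y_B$-module generated by a vector $v$ subject to
\begin{equation}\label{e:W}
\begin{gathered}
(x_{i,r}^+)^{(n)}v=0\ \ (n>0),\qquad \tbinom{h_i}bv=\tbinom{\lambda(h_i)}bv,\qquad Q_i(u)v=u^{-\lambda(h_i)}P_i(u)v,\\
(x_\alpha^-)^{(n)}v=0\ \ (\alpha\in\Phi^+,\ n>\lambda(h_\alpha)).
\end{gathered}
\end{equation}
Its formation commutes with base change. It is graded by the weight lattice, with $v$ of weight $\lambda$, and it inherits a filtration from $Y_\A$, with $Bv$ in degree zero. By \eqref{e:Q}, $\xi_i(u)$ acts on $v$ by $P_i(u+d_i)/P_i(u)$. So over $\C$ the $P_i$ are the usual Drinfeld polynomials.

We need the following fact from characteristic zero.

\begin{prop}\label{p:zero}
Let $\bP\in\mathcal P_\C$, and suppose that the roots of $\prod_iP_i$ are algebraically independent. Then the simple $Y_\C$-module with Drinfeld polynomials $\bP$ has dimension $\dim W^c_\C(\wt\bP)$.\qed
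\end{prop}

For the quantum loop algebra, the analogous simple module is a tensor product of fundamental modules, and the statement is the dimension formula conjectured in \cite{CP2}; see \cite{FL,Na}. It transfers to $Y_\C$ by the equivalence of \cite{GTL}, which preserves dimensions. See also \cite{GT}.

Suppose that $\F$ has characteristic $p>0$, and set $\wp(u)=u^p-u$. Call $\bP\in\mathcal P_\F$ \emph{restricted} if no $P_i$ vanishes on a whole coset of $\F_p$ in $\F$. Since
\begin{equation}\label{e:AS}
\prod_{\gamma\in\F_p}(u-y-\gamma)=\wp(u)-\wp(y),
\end{equation}
every $\bP\in\mathcal P_\F$ has a unique factorization
\begin{equation}\label{e:fact}
P_i(u)=P_i^0(u)\,C_i(\wp(u))\qquad\text{with $\bP^0,\bC\in\mathcal P_\F$ and $\bP^0$ restricted.}
\end{equation}

\begin{thm}\label{t:main}
In (c), (d), and (e), assume that $\F$ has characteristic $p>0$.
\begin{enumerate}[(a)]
\item For all $B$ and all $\bP\in\mathcal P_B$, the weight spaces of $W_B(\bP)$ are free $B$-modules, and
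\[
\ch W_B(\bP)=\prod_{i\in I}\big(\ch W_\C^c(\omega_i)\big)^{\deg P_i}.
\]
For $B=\F$ we have $\gr W_\F(\bP)\cong W_\F^c(\wt\bP)$ as $U_\F$-modules.

\item The module $W_\F(\bP)$ has a unique simple quotient $L(\bP)$. Every finite-dimensional simple $Y_\F$-module is isomorphic to $L(\bP)$ for a unique $\bP\in\mathcal P_\F$.

\item There are algebra homomorphisms $\Fr:Y_\F\to U_\F$ and $\delta:Y_\F\to Y_\F\otimes U_\F$ such that
\[
\Fr\big((x_{i,r}^\pm)^{(n)}\big)=\begin{cases}(X_{i,r}^\pm)^{(n/p)},&p\mid n,\\0,&p\nmid n,\end{cases}
\qquad
\delta\big((x_{i,r}^\pm)^{(n)}\big)=\sum_{a+pb=n}(x_{i,r}^\pm)^{(a)}\otimes(X_{i,r}^\pm)^{(b)}.
\]

\item If $\bP$ is restricted, then $W_\F(\bP)=\mathfrak y_\F v$, and $L(\bP)$ is a simple $\mathfrak y_\F$-module.

\item If $\bP$ is factored as in \eqref{e:fact}, then
\[
L(\bP)\cong L(\bP^0)\otimes V(\bC),
\]
where $Y_\F$ acts on the right-hand side through $\delta$.
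\end{enumerate}
\end{thm}

Taking for $B$ a discrete valuation ring of mixed characteristic, part (a) says that the reduction modulo $p$ of a local Weyl module is a local Weyl module. For classical types and $p>3$, the existence of $\Fr$ is due to \cite{CHH3}. Part (b) is a routine consequence of (a) and Lemma \ref{l:chh}; compare \cite{CHH2} for classical types.

\section{Divided powers and auxiliary results}\label{s:tech}

\subsection{Symmetric polynomials}\label{ss:sym}

The notation of this subsection is that of the well-known shuffle description of a rank one Yangian (cf. \cite{CHH1}). Fix $i\in I$ and a sign, and write $x_r=x^\pm_{i,r}$ and $d=d_i$. Let $S_n(B)=B[z_1,\dots,z_n]^{\mathfrak S_n}$. For $\psi\in\Q[z_1,\dots,z_n]$, define $x^n[\psi]$ by linearity from $x^n[z_1^{r_1}\cdots z_n^{r_n}]=x_{r_1}\cdots x_{r_n}$. For $\varphi\in S_n(\Q)$, set
\[
x^{(n)}[\varphi]=x^n[\varphi]/n!,\qquad\text{so that}\qquad x_r^{(n)}=x^{(n)}[(z_1\cdots z_n)^r].
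\]
We write $x_i^{\pm(n)}[\varphi]$ when $i$ and the sign matter. The elements $X_i^{\pm(n)}[\varphi]\in U$ are defined in the same way; they lie in $U_\A$ if $\varphi\in S_n(\A)$. Set
\[
\zeta^\pm(z,w)=\frac{z-w\pm d}{z-w},\qquad \Sh^\pm(\psi)=\sum_{\sigma\in\mathfrak S_n}\sigma\Big(\psi\prod_{a<b}\zeta^\pm(z_a,z_b)\Big).
\]
Then $\zeta^-(z,w)=\zeta^+(w,z)$, and $\Sh^\pm(\psi)$ is a polynomial of degree at most $\deg\psi$. In particular $\Sh^\pm(1)=n!$, and so $\Sh^\pm(\varphi)=n!\,\varphi$ for symmetric $\varphi$.

Let $E(u)=\prod_{a=1}^n(u-z_a)$, and let $\mathfrak i_n\subseteq S_n(\A)$ be the ideal generated by the coefficients of $E(u+d)-E(u)$.

\begin{lem}\label{l:sh}\leavevmode
\begin{enumerate}[(a)]
\item $x^n[\psi]=x^{(n)}[\Sh^\pm(\psi)]$ for all $\psi$.
\item $Y_{i,\A}^\pm=\sum_nx^{(n)}[S_n(\A)]$.
\item For $n>0$, both $\sum_rx_r\,x^{(n-1)}[S_{n-1}(\A)]$ and $\sum_rx^{(n-1)}[S_{n-1}(\A)]\,x_r$ are equal to $x^{(n)}[\mathfrak i_n]$.
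\end{enumerate}
\end{lem}

\begin{proof}
(a) The two sides agree if $\psi$ is symmetric. Suppose $\psi=(z_a-z_{a+1}\mp d)\chi$, where $\chi$ is fixed by the transposition $s_a=(a,a+1)$. The left-hand side vanishes by \eqref{e:Y3}. The right-hand side vanishes because $(z_a-z_{a+1}\mp d)\zeta^\pm(z_a,z_{a+1})$ changes sign under $s_a$. These two kinds of polynomials span $\Q[z_1,\dots,z_n]$. This follows by induction on the degree, since $\psi-s_a\psi=(z_a-z_{a+1})\chi$ with $\chi$ fixed by $s_a$ and of smaller degree.

(b) By (a), for symmetric $\varphi$ and $\psi$ we have
\begin{equation}\label{e:prod}
x^{(a)}[\varphi]\,x^{(b)}[\psi]=x^{(a+b)}\Big[\sum_{|S|=a}\varphi(z_S)\psi(z_{S^c})\prod_{l\in S,\ m\notin S}\zeta^\pm(z_l,z_m)\Big],
\end{equation}
where $S\subseteq\{1,\dots,a+b\}$. If $\varphi$ and $\psi$ have coefficients in $\A$, so does the polynomial on the right. Hence $\sum_nx^{(n)}[S_n(\A)]$ is an algebra, and it contains $Y_{i,\A}^\pm$. A product of elements $x_r^{(n_r)}$ with distinct $r$ corresponds to a monomial symmetric polynomial plus terms of lower degree. The reverse inclusion follows by induction on the degree.

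(c) The ring $\A[z_1]\otimes\A[z_2,\dots,z_n]^{\mathfrak S_{n-1}}$ is generated as an $S_n(\A)$-module by the powers of $z_1$. By \eqref{e:prod}, the first sum is therefore $x^{(n)}[\mathfrak a]$, where $\mathfrak a$ is the ideal generated by the polynomials $\sum_az_a^r\prod_{b\ne a}\zeta^\pm(z_a,z_b)$, $r\ge0$. The partial fraction expansion
\[
\frac{E(u\pm d)}{E(u)}-1=\pm d\sum_a\frac{\prod_{b\ne a}\zeta^\pm(z_a,z_b)}{u-z_a}
\]
shows that $\mathfrak a$ is generated by the coefficients of $E(u\pm d)-E(u)$, because $d$ is a unit and $E$ is monic. For the second sum, $\zeta^\pm$ is replaced by $\zeta^\mp$. Both signs give $\mathfrak i_n$, as one sees by shifting $u$.
\end{proof}

By (b), the element $x_i^{\pm(n)}[\varphi]\in Y_B$ is defined for every $\varphi\in S_n(B)$.

\begin{lem}\label{l:ideal}
The right ideal $\sum_{j,s}x_{j,s}^-Y_\A^-$ of $Y_\A^-$ is two-sided.
\end{lem}

\begin{proof}
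We must show that it contains $(x_{i,r}^-)^{(n)}x_{j,s}^-$. For $i=j$ this follows from Lemma \ref{l:sh}(c). For $i\ne j$, relation \eqref{e:Y4} gives
\[
(x_{i,r}^-)^{(n)}x_{j,s}^-=\sum_{m=0}^{\min(n,-a_{ij})}\frac{(\ad x_{i,r}^-)^m(x_{j,s}^-)}{m!}\,(x_{i,r}^-)^{(n-m)},
\]
and $m!\in\A^\times$ for $m\le-a_{ij}$.
\end{proof}

\subsection{The triangular decomposition}\label{ss:tri}

Relations \eqref{e:Y1} and \eqref{e:Y2} give the following identity of series in $u^{-1}$:
\begin{equation}\label{e:xi}
\xi_i(u)\,x_j^\pm[\varphi]=x_j^\pm\Big[\varphi(z)\Big(\frac{u-z+d_ia_{ij}/2}{u-z-d_ia_{ij}/2}\Big)^{\pm1}\Big]\,\xi_i(u).
\end{equation}
Define invertible elements of $\A[z][[u^{-1}]]$ by
\[
g_{ii}(u,z)=\Big(1-\frac zu\Big)\Big(1-\frac{z+d_i}u\Big),\qquad
g_{ij}(u,z)=\prod_{k=0}^{-a_{ij}-1}\Big(1-\frac{z-d_i(k+a_{ij}/2)}u\Big)^{-1}\quad(i\ne j).
\]
The fraction in \eqref{e:xi} equals $(1+d_i/u)^{a_{ij}}g_{ij}(u+d_i,z)/g_{ij}(u,z)$. Moving an element of $Y^0$ to the right of $x_j^\pm[\varphi]$ is described by the algebra homomorphism $Y^0\to Y^0[z]$ read off from \eqref{e:xi}. By the uniqueness of the solution of \eqref{e:Q}, it sends $Q_i(u)$ to $g_{ij}(u,z)^{\pm1}Q_i(u)$. Hence
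\begin{equation}\label{e:cart}
\begin{aligned}
Q_i(u)\,x_j^{\pm(n)}[\varphi]\,Q_i(u)^{-1}&=x_j^{\pm(n)}\Big[\varphi\prod_{l=1}^ng_{ij}(u,z_l)^{\pm1}\Big],\\
(1+\epsilon)^{h_i}\,x_j^{\pm(n)}[\varphi]\,(1+\epsilon)^{-h_i}&=(1+\epsilon)^{\pm na_{ij}}\,x_j^{\pm(n)}[\varphi].
\end{aligned}
\end{equation}
It follows that $Y_\A^0Y_{j,\A}^\pm=Y^\pm_{j,\A}Y^0_\A$. Also $Y^+_{i,\A}Y^-_{j,\A}\subseteq Y^-_{j,\A}Y_\A^0Y^+_{i,\A}$: for $i=j$ this is Lemma \ref{l:chh}(a), and for $i\ne j$ the two algebras commute. Applying these rules repeatedly gives $Y_\A=Y_\A^-Y_\A^0Y_\A^+$. The three factors are torsion free, so the triangular decomposition of $Y$ shows that multiplication is an isomorphism
\begin{equation}\label{e:tri}
Y_\A^-\otimes Y_\A^0\otimes Y_\A^+\cong Y_\A.
\end{equation}

\subsection{The Drinfeld coproduct}

We extend the bracket notation to $Y\otimes Y$, using variables $z_l$ in the first factor and $w_m$ in the second. Coefficients from $Y^0\otimes Y^0$ inside a bracket are to be placed on the right. All functions of $s$ are expanded in $s^{-1}$. For fixed $i$, set
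\[
\Xi^+=\prod_m\xi_i(w_m-s)\otimes1,\qquad \Xi^-=1\otimes\prod_l\xi_i(z_l+s),
\]
the products being over the variables which are present. By \cite[Section 3]{GTLW}, there is an algebra homomorphism $\Delta_s:Y\to(Y\otimes Y)((s^{-1}))$, the deformed Drinfeld coproduct, given by
\begin{equation}\label{e:dr}
\begin{aligned}
\Delta_s(\xi_i(u))&=\xi_i(u-s)\otimes\xi_i(u),\\
\Delta_s(x_i^\pm[\varphi])&=(x_i^\pm\otimes1)[\varphi(z+s)\,\Xi^\pm]+(1\otimes x_i^\pm)[\varphi(w)\,\Xi^\pm].
\end{aligned}
\end{equation}
The first line is an identity of series in $u^{-1}$ whose coefficients are polynomials in $s$.

\begin{lem}\label{l:dr}
For $\varphi\in S_n(\Q)$,
\[
\Delta_s\big(x_i^{\pm(n)}[\varphi]\big)=\sum_{a+b=n}\big(x_i^{\pm(a)}\otimes x_i^{\pm(b)}\big)\Big[\varphi(z+s,w)\;\Xi^\pm\prod_{l=1}^a\prod_{m=1}^b\frac{z_l+s-w_m}{z_l+s-w_m+d_i}\Big],
\]
where $(z+s,w)=(z_1+s,\dots,z_a+s,w_1,\dots,w_b)$. In particular, $\Delta_s(Y_\A)\subseteq(Y_\A\otimes Y_\A)((s^{-1}))$.
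\end{lem}

\begin{proof}
By \eqref{e:dr}, $\Delta_s((x_i^\pm)^n[\varphi])$ is a sum over the ways of assigning each of the $n$ positions to one of the two tensor factors. In each summand, move the series $\xi_i$ to the right by \eqref{e:xi}. Consider two positions assigned to different factors, with arguments $z_l+s$ and $w_m$, and write $y$ for the earlier argument and $y'$ for the later one. For both signs and both orders, this pair contributes the factor $\zeta^\pm(y,y')/\zeta^+(z_l+s,w_m)$.

Now apply Lemma \ref{l:sh}(a) in each tensor factor. For fixed $a$ and $b$, the sum over the assignments and over $\mathfrak S_a\times\mathfrak S_b$ is a sum over $\mathfrak S_n$. It produces the bracket
\[
\Sh^\pm(\varphi)(z+s,w)\;\Xi^\pm\prod_{l,m}\zeta^+(z_l+s,w_m)^{-1}.
\]
Since $\Sh^\pm(\varphi)=n!\,\varphi$, the formula follows. The last statement holds because $h_{i,r}\in Y_\A$.
\end{proof}

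\subsection{Primitive elements}

For a field $K$ which is an $\A$-algebra, let $\g_K[t]\subset U_K$ be the span of the $X^\pm_{\alpha,r}$ and the $H_{i,r}$.

\begin{lem}\label{l:prim}
Every nonzero coideal of $U_K$ contains a nonzero element of $\g_K[t]$.
\end{lem}

\begin{proof}
Garland's basis exhibits the coalgebra $U_K$ as a tensor product of connected coalgebras. The factors spanned by the $(X^\pm_{\alpha,r})^{(n)}$, $n\ge0$, or by the $\binom{H_i}n$, $n\ge0$, are divided power coalgebras. Their primitive elements are the multiples of the term with $n=1$. The factor $K[\Lambda_{i,m}:m>0]$ is the Hopf algebra of symmetric functions. It is self-dual and has one polynomial generator in each positive degree, so its primitive elements are spanned by the power sums, that is, by the $H_{i,r}$ with $r>0$.

Thus $U_K$ is connected and $\g_K[t]$ is its space of primitive elements. A coalgebra map out of a connected coalgebra is injective if it is injective on primitive elements \cite[Lemma 5.3.3]{Mo}. Apply this to the quotient by the coideal.
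\end{proof}

For classical types, the following lemma is \cite[Proposition 4.6 and Corollary 4.7]{CHH2}.

\begin{lem}\label{l:gr}
For the filtration induced from $Y$, we have $\gr Y_\A=U_\A$.
\end{lem}

\begin{proof}
Let $\Gamma=\gr Y_\A\subset U$. It contains the $(X_{i,r}^\pm)^{(n)}$, hence it contains $U_\A$. The graded pieces of an induced filtration are torsion free, hence flat over $\A$. Therefore $\gr(Y_\A\otimes Y_\A)=\Gamma\otimes\Gamma$ and, by \eqref{e:tri},
\begin{equation}\label{e:Gtri}
\Gamma=\gr Y_\A^-\otimes\gr Y_\A^0\otimes\gr Y_\A^+.
\end{equation}

We claim that $\Gamma$ is a subcoalgebra for the usual coproduct $\Delta$ of $U$. Give $s$, $z_l$, and $w_m$ degree $1$. Then $\Xi^\pm-1$ has negative degree. By \eqref{e:dr}, $\Delta_s$ does not increase degrees, and it induces on symbols the map $\Delta$ followed by the substitution $t\mapsto t+s$ in the first factor. So if $\eta\in Y_\A$ has degree $N$ and symbol $\bar\eta$, then the coefficient of $s^0$ in $\Delta_s(\eta)$ has degree $N$ and symbol $\Delta(\bar\eta)$. That coefficient lies in $Y_\A\otimes Y_\A$ by Lemma \ref{l:dr}. This proves the claim.

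Suppose $\Gamma\ne U_\A$. Since $\Gamma/U_\A$ is a torsion module, there is a prime $p\notin\A^\times$ for which the bialgebra map $U_\A/pU_\A\to\Gamma/p\Gamma$ has a nonzero kernel. The kernel is graded by weight and by degree, and is stable under the automorphisms \eqref{e:tits}. By Lemma \ref{l:prim}, it contains either some $X_{i,r}^+$ or a nonzero combination of the $H_{i,r}$.

By \eqref{e:Gtri}, both $\gr Y_\A^0$ and the part of weight $\alpha_i$ of $\gr Y_\A^+$ are direct summands of $\Gamma$. The first is the Cartan part of $U_\A$ and the second is $\bigoplus_r\A X^+_{i,r}$. So neither kind of element can lie in the kernel, a contradiction.
\end{proof}

\begin{lem}\label{l:sep}
If $\eta\in U_\F$ annihilates $V(\bC)$ whenever $\prod_iC_i$ has no multiple roots, then $\eta=0$.
\end{lem}

\begin{proof}
The matrix of $\eta$ on $L_G(\omega_{i_1})_{a_1}\otimes\dots\otimes L_G(\omega_{i_m})_{a_m}$, $m\ge0$, is a polynomial in $a_1,\dots,a_m$. It vanishes when the $a_l$ are distinct, hence always. This family of modules is closed under tensor products and contains the trivial module, so its annihilator is a coideal.

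The Lie algebra $\g_\F$ acts faithfully on $\bigoplus_iL_G(\omega_i)$. Indeed, the kernel is graded by the root lattice and stable under \eqref{e:tits}. It contains no simple root vector, and it contains no nonzero combination of the $h_j$ because $\omega_i(h_j)=\delta_{ij}$. Hence the annihilator meets $\g_\F[t]$ trivially, and it is zero by Lemma \ref{l:prim}.
\end{proof}

\subsection{A family of modules in rank one}

Fix $i\in I$ and keep the notation of Section \ref{ss:sym}. In characteristic zero, the following formulas describe the equivariant cohomology of cotangent bundles of Grassmannians in a basis of fixed points (cf. \cite{Va}).

\begin{lem}\label{l:T}
Let $c_1,\dots,c_m\in B$ have invertible pairwise differences. The free $B$-module $T(c)$ with basis $v_S$, $S\subseteq\{1,\dots,m\}$, is a $Y_{i,B}$-module such that $v_S$ has weight $m-2|S|$ and
\begin{align*}
x_i^{-(n)}[\varphi]\,v_S&=\sum_{J\subseteq S^c,\ |J|=n}\varphi(c_J)\prod_{a\in J,\ b\notin S\cup J}\zeta^+(c_a,c_b)\;v_{S\cup J},\\
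x_i^{+(n)}[\varphi]\,v_S&=\sum_{J\subseteq S,\ |J|=n}\varphi(c_J)\prod_{a\in J,\ b\in S\setminus J}\zeta^-(c_a,c_b)\;v_{S\setminus J},\\
u^{m-2|S|}Q_i(u)\,v_S&=\prod_{b\notin S}(u-c_b)\prod_{b\in S}(u-c_b-d)^{-1}\;v_S.
\end{align*}
\end{lem}

\begin{proof}
By base change, we may take the $c_a$ to be indeterminates and work over $\Q(c_1,\dots,c_m)$. Define $x^\pm_{i,r}$ by the formulas with $n=1$, and let $\xi_i(u)$ act on $v_S$ by
\[
\xi_S(u)=\prod_{b\notin S}\zeta^+(u,c_b)\prod_{b\in S}\zeta^-(u,c_b).
\]
By \eqref{e:Q}, this amounts to the stated weight and the third formula. Relation \eqref{e:xi} holds because $\xi_{S\cup\{a\}}(u)/\xi_S(u)=(u-c_a-d)/(u-c_a+d)$.

The off-diagonal entries of $[x^+_{i,r},x^-_{i,s}]$ cancel because $\zeta^-(z,w)=\zeta^+(w,z)$. Its diagonal entry at $v_S$ is $d^{-1}$ times the sum of the finite residues of $u^{r+s}\xi_S(u)$, which is the eigenvalue of $h_{i,r+s}$.

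Composing $n$ operators of the same sign shows that $(x_i^\pm)^n[\psi]$ is given by the displayed formula with $\varphi=\Sh^\pm(\psi)$. For $n=2$ this gives \eqref{e:Y3}. For symmetric $\psi$ it gives the formulas for the divided powers.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The character of a local Weyl module}\label{ss:weyl}

Let $\bP\in\mathcal P_B$, $\lambda=\wt\bP$, and $D=\dim W_\C^c(\lambda)$. By Lemma \ref{l:gr}, $\gr W_B(\bP)$ is a $U_B$-module generated by the image $\bar v$ of $v$.

The vector $\bar v$ satisfies the defining relations of $W_B^c(\lambda)$. Indeed, $W_B(\bP)=Y_B^-v$ by \eqref{e:tri}, so $(X^+_{\alpha,r})^{(n)}\bar v=0$ for $n>0$ by weight considerations. For $n>0$ the vector $Q_{i,n}v\in Bv$ has degree less than $n$, so $\Lambda_{i,n}\bar v=0$. The remaining relations are among \eqref{e:W}. Thus there is a surjection
\begin{equation}\label{e:surj}
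W_B^c(\lambda)\twoheadrightarrow\gr W_B(\bP).
\end{equation}
By Theorem \ref{t:bmm}, $W_\A^c(\lambda)$ has a basis of $D$ elements, homogeneous for weight and degree. Lifting their images gives $D$ weight vectors which generate the $B$-module $W_B(\bP)$. Their weights are those of $W^c_\C(\lambda)$, with multiplicities.

Now let $\bP$ be the universal tuple of weight $\lambda$, so that $B$ is the polynomial ring over $\A$ on the coefficients of the $P_i$. Choose an embedding $B\subset\C$. The simple module of Proposition \ref{p:zero} is a quotient of $\C\otimes_BW_B(\bP)$, which therefore has dimension at least $D$. Hence our $D$ generators are linearly independent over $B$, and they form a basis.

Every tuple of weight $\lambda$ is a specialization of the universal one, so the first assertion of (a) follows by base change. For $B=\F$, the two sides of \eqref{e:surj} then have the same dimension. This proves (a).

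\subsection{Simple modules}

The operators $\binom{h_i}b$ separate integral weights, so every submodule of $W_\F(\bP)$ is a sum of weight spaces. By (a), the weight space of weight $\wt\bP$ is the line $\F v$. Hence $W_\F(\bP)$ has a unique simple quotient $L(\bP)$, and $\bP$ is determined by the action of $Y^0_\F$ on its top weight space.

Let $L$ be a finite-dimensional simple $Y_\F$-module. Through Kostant's form it is a $G$-module, so it is a sum of weight spaces and its set of weights is stable under the Weyl group. Let $\lambda$ be a maximal weight and $v\in L_\lambda$ an eigenvector for $Y_\F^0$. Then $\lambda$ is dominant, and $\lambda-n\alpha$ is not a weight for $\alpha\in\Phi^+$ and $n>\lambda(h_\alpha)$. Hence $(x_\alpha^-)^{(n)}v=0$ for such $n$, and $(x_{i,1}^-)^{(n)}v=0$ for $n>\lambda(h_i)$.

For $n>\lambda(h_i)$, Lemma \ref{l:chh}(b) now expresses $Q_{i,n}v$ as a combination of the $Q_{i,n'}v$ with $\lambda(h_i)<n'<n$. By induction, $Q_{i,n}v=0$ for all $n>\lambda(h_i)$. Thus $v$ satisfies \eqref{e:W} for some $\bP$, and $L\cong L(\bP)$. This proves (b).

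\subsection{The homomorphisms $\Fr$ and $\delta$}

From now on $\F$ has characteristic $p>0$. The polynomials in $y$ which are invariant under $y\mapsto y+1$ are the polynomials in $\wp(y)$. So for $\varphi\in S_{pb}(\F)$ there is a unique $\varphi^\flat\in S_b(\F)$ with
\[
\varphi^\flat(\wp(y_1),\dots,\wp(y_b))=\varphi\big((y_l+\gamma)_{1\le l\le b,\ \gamma\in\F_p}\big).
\]
We shall construct $\Fr$ so that
\begin{equation}\label{e:Fr}
\begin{gathered}
\Fr\big(x_i^{\pm(n)}[\varphi]\big)=X_i^{\pm(n/p)}[\varphi^\flat]\ \text{ if }p\mid n,\qquad \Fr\big(x_i^{\pm(n)}[\varphi]\big)=0\ \text{ if }p\nmid n,\\
\Fr\big((1+\epsilon)^{h_i}\big)=(1+\epsilon^p)^{H_i},\qquad \Fr(Q_i(u))=(1-u^{1-p})^{H_i}\,\Lambda_i\big(\wp(u)^{-1}\big).
\end{gathered}
\end{equation}
For $\varphi=(z_1\cdots z_n)^r$, this is the formula in (c).

\medskip
\noindent{\bf 1)} \emph{Rank one.} Fix $i$. Take $y_1,\dots,y_k\in\F$ such that the elements $a_l=\wp(y_l)$ are distinct, and let $c$ be the list of the $pk$ elements $y_l+\gamma$. Let $T'\subseteq T(c)$ be the span of the $v_S$ for which $c_S$ is a union of cosets of $\F_p$.

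For such $S$, a term in the first two formulas of Lemma \ref{l:T} vanishes unless $c_J$ is stable under translation by $\pm d_i$, that is, unless $c_J$ is a union of cosets. In that case the product of the factors $\zeta^\pm$ telescopes to $1$. Thus $T'$ is a submodule.

Identify $T'$ in the obvious way with the tensor product of the two-dimensional evaluation modules at $a_1,\dots,a_k$ for the hyperalgebra of $\mathfrak{sl}_2[t]$. By the preceding paragraph and \eqref{e:AS}, each element of $Y_{i,\F}$ occurring in \eqref{e:Fr} acts on $T'$ in the same way as its proposed image. By Lemma \ref{l:sep}, the hyperalgebra of $\mathfrak{sl}_2[t]$ acts faithfully on the sum of these tensor products. Hence \eqref{e:Fr} defines a homomorphism $\Fr_i:Y_{i,\F}\to U_\F$.

\medskip
\noindent{\bf 2)} \emph{Arbitrary rank.} Let $\widetilde Y$ be the quotient of the free product of the algebras $Y_{i,\F}$, $i\in I$, by the following relations for $i\ne j$:
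\[
[Y_{i,\F}^0,Y^0_{j,\F}]=0,\qquad [Y^+_{i,\F},Y^-_{j,\F}]=0,\qquad\text{and the relations \eqref{e:cart}.}
\]
There is a surjection $\pi:\widetilde Y\to Y_\F$. The argument of Section \ref{ss:tri} gives $\widetilde Y=\widetilde Y^-\widetilde Y^0\widetilde Y^+$, in the evident notation.

The maps $\Fr_i$ respect these relations. This is clear except for the first line of \eqref{e:cart} with $n=pb$. Conjugation by $\Fr_i(Q_i(u))$ sends $X_j^{\pm(b)}[\psi(t_1,\dots,t_b)]$ to
\[
X_j^{\pm(b)}\Big[\psi\prod_{l=1}^b\Big(\frac{\wp(u)-t_l}{u^p}\Big)^{\pm a_{ij}}\Big].
\]
On the other hand, \eqref{e:AS} gives
\[
\prod_{\gamma\in\F_p}g_{ij}(u,y+\gamma)=\Big(\frac{\wp(u)-\wp(y)}{u^p}\Big)^{a_{ij}}.
\]
So that relation is respected too, and we obtain a surjective homomorphism $\widetilde\Fr:\widetilde Y\to U_\F$.

Let $\bC\in\mathcal P_\F$ and $P_i(u)=C_i(\wp(u))$. Regard $V(\bC)$ and $L(\bP)$ as simple $\widetilde Y$-modules through $\widetilde\Fr$ and $\pi$. Each is generated by a vector killed by all $(x^+_{i,r})^{(n)}$ with $n>0$. By \eqref{e:Fr}, $\widetilde Y^0$ acts on the two vectors by the same character. The universal $\widetilde Y$-module generated by such a vector is graded by weights, and its top weight space is a line because $\widetilde Y=\widetilde Y^-\widetilde Y^0\widetilde Y^+$. So it has only one graded simple quotient, and $V(\bC)\cong L(\bP)$ as $\widetilde Y$-modules.

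It follows that $\widetilde\Fr(\ker\pi)$ annihilates every $V(\bC)$. By Lemma \ref{l:sep} it is zero, and $\widetilde\Fr$ descends to the required homomorphism $\Fr$.

\medskip
\noindent{\bf 3)} \emph{The homomorphism $\delta$.} By Lemma \ref{l:dr}, we have an algebra homomorphism
\[
(1\otimes\Fr)\Delta_s:Y_\F\to(Y_\F\otimes U_\F)((s^{-1})).
\]
Applying $1\otimes\Fr$ to the formula of that lemma amounts to substituting cosets $y+\F_p$ for the variables $w_m$. The product of fractions then telescopes to $1$. The factor $\Xi^-$ becomes $1$, because $\Fr(h_{i,r})=\Fr([x^+_{i,r},x^-_{i,0}])=0$. The factor $\Xi^+$ also becomes $1$, because \eqref{e:Q} gives
\[
\prod_{k=0}^{p-1}\xi_i(u+kd_i)=(1+pd_i/u)^{h_i}\,\frac{Q_i(u+pd_i)}{Q_i(u)}=1\qquad\text{in }Y_\F^0[[u^{-1}]].
\]
Therefore
\[
(1\otimes\Fr)\Delta_s\big((x_{i,r}^\pm)^{(n)}\big)=\sum_{a+pb=n}x_i^{\pm(a)}\Big[\prod_{l=1}^a(z_l+s)^r\Big]\otimes(X_{i,r}^\pm)^{(b)}.
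\]
Thus $(1\otimes\Fr)\Delta_s$ takes values in $(Y_\F\otimes U_\F)[s]$. Its specialization at $s=0$ is the homomorphism $\delta$, and (c) is proved.

At $s=0$, the restriction of $\Delta_s$ to $Y^0$ sends $\xi_i(u)$ to $\xi_i(u)\otimes\xi_i(u)$. By \eqref{e:Q}, we get
\begin{equation}\label{e:deltaQ}
\delta\big((1+\epsilon)^{h_i}\big)=(1+\epsilon)^{h_i}\otimes(1+\epsilon^p)^{H_i},\qquad \delta(Q_i(u))=Q_i(u)\otimes\Fr(Q_i(u)).
\end{equation}

\subsection{Restricted Drinfeld polynomials}

Let $\bP\in\mathcal P_\F$, and fix $i\in I$ and $n>0$. Let $\mathfrak j_n\subseteq S_n(\F)$ be the ideal generated by the coefficients of the remainder of $P_i(u)$ on division by $E(u)=\prod_{a=1}^n(u-z_a)$.

\begin{lem}\label{l:supp}
In $W_\F(\bP)$ we have $x_i^{-(n)}[\varphi]\,v=0$ for all $\varphi\in\mathfrak j_n$.
\end{lem}

\begin{proof}
The vector $v$ satisfies the relations of the local Weyl module for $Y_{i,\F}$ attached to $P_i$, so we may work in rank one. By base change, it suffices to prove the same statement for the universal monic polynomial $P$ of degree $m=\deg P_i$, over its ring of coefficients $B$. By part (a), $W_B(P)$ is free, so it embeds in $W_K(P)$, where $K=\Q(c_1,\dots,c_m)$ and $P=\prod_a(u-c_a)$.

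Over $K$, the vector $v_\emptyset\in T(c)$ satisfies \eqref{e:W}. It generates $T(c)$, because the factors $\zeta^+(c_a,c_b)$ are nonzero and symmetric polynomials separate the sets $c_J$ of a given size. Since $\dim T(c)=2^m=\dim W_K(P)$, the two modules are isomorphic. For $|J|=n$, the polynomial $\prod_{a\in J}(u-c_a)$ divides $P$, so $\varphi(c_J)=0$. The statement now follows from the first formula of Lemma \ref{l:T}.
\end{proof}

Assume now that $\bP$ is restricted. We claim that
\begin{equation}\label{e:null}
S_n(\F)=\mathfrak i_nS_n(\F)+\mathfrak j_n.
\end{equation}
The ring $S_n(\F)$ is the coordinate ring of the space of monic polynomials $E$ of degree $n$. A common zero of the two ideals is a divisor $E$ of $P_i$ with $E(u+d_i)=E(u)$. Since $n>0$ and $d_i\in\F_p^\times$, such an $E$ vanishes on a coset of $\F_p$, which is excluded. So \eqref{e:null} follows from the Nullstellensatz.

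Let $W=W_\F(\bP)$ and $N=\sum_{j,s}x_{j,s}^-W$. By Lemma \ref{l:ideal}, $N$ is stable under $Y_\F^-$. By \eqref{e:null}, Lemma \ref{l:sh}(c), and Lemma \ref{l:supp}, it contains $x_i^{-(n)}[\varphi]v$ for all $i$, all $n>0$, and all $\varphi$. Hence $\F v+N$ is stable under $Y_\F^-$, and
\begin{equation}\label{e:N}
W=\F v\oplus N.
\end{equation}
Descending induction on the weight now gives $W=\mathfrak y_\F v$.

Let $L=L(\bP)$, and denote the images of $v$ and $N$ in $L$ by the same letters. The dual space of $L$, with the action defined through $\tau$, is a simple module with the same Drinfeld polynomials. So $L$ has a nondegenerate bilinear form with $(\eta w,w')=(w,\tau(\eta)w')$. A vector is killed by all $x^+_{j,s}$ if and only if it is orthogonal to $N$. By \eqref{e:N},
\begin{equation}\label{e:sing}
\{w\in L: x_{j,s}^+w=0\text{ for all }j,s\}=\F v.
\end{equation}
Sufficiently long products of the $x_{j,s}^+$ annihilate $L$. Hence every nonzero $\mathfrak y_\F$-submodule of $L$ meets the space \eqref{e:sing} nontrivially, and so contains $\mathfrak y_\F v=L$. This proves (d).

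\subsection{The tensor product theorem}

The last step is the classical one (cf. \cite{St,Lu,CP1}). Write $L=L(\bP^0)$ and $V=V(\bC)$, and let $M$ be a nonzero $Y_\F$-submodule of $L\otimes V$. We have $\delta(\eta)=\eta\otimes1$ for $\eta\in\mathfrak y_\F$. By (d) and Burnside's theorem, $\mathfrak y_\F$ maps onto $\operatorname{End}_\F(L)$. Hence $M=L\otimes V'$ for a nonzero subspace $V'\subseteq V$. Since
\[
1\otimes(X_{i,r}^\pm)^{(b)}=\delta\big((x_{i,r}^\pm)^{(pb)}\big)-\sum_{b'<b}(x_{i,r}^\pm)^{(pb-pb')}\otimes(X_{i,r}^\pm)^{(b')},
\]
induction on $b$ shows that $V'$ is stable under all $(X_{i,r}^\pm)^{(b)}$. These elements generate $U_\F$, so $V'=V$. Thus $L\otimes V$ is simple.

The tensor product of the highest-weight vectors of $L$ and $V$ is killed by all $\delta((x^+_{i,r})^{(n)})$ with $n>0$. By \eqref{e:deltaQ} and \eqref{e:Fr}, it has weight $\wt\bP^0+p\wt\bC=\wt\bP$, and $Q_i(u)$ acts on it by
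\[
u^{-\deg P_i^0}P_i^0(u)\cdot u^{-p\deg C_i}C_i(\wp(u))=u^{-\deg P_i}P_i(u).
\]
Hence $L\otimes V\cong L(\bP)$. This proves (e) and completes the proof of Theorem \ref{t:main}.\qed

\subsection{Restriction to the group and to the small Yangian}

Write $M^{[1]}$ for the Frobenius twist of a $G$-module $M$.

\begin{cor}
Let $\bP$ be factored as in \eqref{e:fact}, and let the weights $\mu_a$ be attached to $\bC$ by \eqref{e:V}.
\begin{enumerate}[(a)]
\item As a $G$-module, $L(\bP)\cong L(\bP^0)\otimes\bigotimes_aL_G(\mu_a)^{[1]}$.
\item As a $\mathfrak y_\F$-module, $L(\bP)$ is a direct sum of $\prod_a\dim L_G(\mu_a)$ copies of the simple module $L(\bP^0)$. It is simple if and only if $\bP$ is restricted.
\item Distinct restricted tuples give nonisomorphic $\mathfrak y_\F$-modules.
\end{enumerate}
\end{cor}

\begin{proof}
On the generators with $r=0$, the map $\delta$ is the coproduct of the hyperalgebra of $G$ followed by the Frobenius homomorphism in the second factor. On $\mathfrak y_\F$ it is $\eta\mapsto\eta\otimes1$. So (a) and (b) follow from Theorem \ref{t:main}(d) and (e).

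For (c), let $\bP$ be restricted. By \eqref{e:sing}, the $\mathfrak y_\F$-module $L(\bP)$ determines the eigenvalue $P_i(u+d_i)/P_i(u)$ of $\xi_i(u)$ on $v$. This determines the multiplicities of the roots of $P_i$ on each coset of $\F_p$ up to an additive constant. The constant is fixed by the condition that the smallest multiplicity on the coset is zero.
\end{proof}

\end{document}
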